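# A short proof of the stability estimates for singular SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SDEs with a Krylov–Röckner drift and a Sobolev diffusion coefficient. We give a short proof of the theorem of Galeati and Ling that solutions depend Lipschitz continuously on the data, in all moments. The proof uses no change of measure, stopping times, exponential moments or PDEs with distributional data. It also shows that the estimate in the negative Sobolev norm of $b^1-b^2$ holds without the two extra hypotheses under which it was known.

## 1. Introduction

This note concerns the equation
$$
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t,\qquad t\in[0,T],\tag{1.1}
$$
in $\mathbb R^d$, where $W$ is a $d$-dimensional Brownian motion, $\sigma$ takes values in $\mathbb R^{d\times d}$, and $b$ may be unbounded. Integrability is measured by the two sets of exponents
$$
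\mathcal J_0=\Big\{(p,q)\in(1,\infty)^2:\frac2q+\frac dp<2\Big\},\qquad
\mathcal J_1=\Big\{(p,q)\in(2,\infty)^2:\frac2q+\frac dp<1\Big\}.
$$

**Assumption 1.1.** There are $(p_1,q_1),(p_2,q_2)\in\mathcal J_1$, a constant $K\ge1$ and a modulus of continuity $h$ such that:

- $(\mathcal H^b)$ $\;b\in L^{q_1}_tL^{p_1}_x$;
- $(\mathcal H^\sigma_1)$ $\;K^{-1}|\xi|^2\le|\sigma_t^*(x)\xi|^2\le K|\xi|^2$ for all $t,x,\xi$;
- $(\mathcal H^\sigma_2)$ $\;|\sigma_t(x)-\sigma_t(y)|\le h(|x-y|)$ for all $t,x,y$;
- $(\mathcal H^\sigma_3)$ $\;\nabla\sigma\in L^{q_2}_tL^{p_2}_x$.

Under these conditions (1.1) has a unique strong solution [10, 15]. We prove the following bound on the distance between two such solutions.

**Theorem 1.2.** *For $i=1,2$, let $X^i$ solve (1.1) with coefficients $(b^i,\sigma^i)$ and the same $W$, where $(X^1_0,X^2_0)$ is independent of $W$. Suppose that both pairs of coefficients satisfy Assumption 1.1 with common parameters. Let*
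$$
m\in[1,\infty),\qquad\beta\in\{0,1\},\qquad(\tilde p_1,\tilde q_1)\in\mathcal J_\beta,\qquad(\tilde p_2,\tilde q_2)\in\mathcal J_1 .
$$
*Then*
$$
\Big\|\sup_{t\in[0,T]}|X^1_t-X^2_t|\Big\|_{L^m_\omega}\le C\Big[\|X^1_0-X^2_0\|_{L^m_\omega}+\|b^1-b^2\|_{L^{\tilde q_1}_tW^{-\beta,\tilde p_1}_x}+\|\sigma^1-\sigma^2\|_{L^{\tilde q_2}_tL^{\tilde p_2}_x}\Big],\tag{1.2}
$$
*where $C$ depends only on $d,T,m,K,h$, the exponents, $\|b^i\|_{L^{q_1}_tL^{p_1}_x}$ and $\|\nabla\sigma^i\|_{L^{q_2}_tL^{p_2}_x}$.*

This contains both parts of the main theorem of Galeati and Ling [8, Theorem 1.2]. Their first estimate is the case $\beta=0$. Their second is the case $\beta=1$, $(\tilde p_1,\tilde q_1)=(p_1,q_1)$, which they prove when
$$
q_2=\infty\qquad\text{and}\qquad\frac4{q_1}+\frac d{p_1}<1.\tag{1.3}
$$
Since $T<\infty$, condition $(\mathcal H^\sigma_3)$ with $q_2=\infty$ implies the same condition with a large finite $q_2$. So Theorem 1.2 covers this case, and neither condition in (1.3) is needed.

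Second moment estimates in terms of $\|b^1-b^2\|_{L^{q_1}_tL^{p_1}_x}$ were obtained earlier by Zhang [16] and by Ling, Riedel and Scheutzow [13]. Negative norms of $b^1-b^2$ appear in [7] for additive noise and in the numerical analysis of Lê and Ling [12]. Recently Butkovsky, Lê and Matsuda [1] proved stability in a Besov norm of order $-1$ for integrable drifts and additive fractional noise with $H<1/2$, by sewing and rough path methods. For Brownian noise and the generality of Assumption 1.1, the only proof we know is the one in [8].

As in [8], we apply Zvonkin's transformation [17] for the first equation to both solutions. We do so on short intervals, as in [5, 16]. Two difficulties remain, and we treat both differently.

1. *Closing the estimate in every moment.* In [8] this is done with a random sequence of stopping times, a pathwise Burkholder–Davis–Gundy (BDG) inequality, a one-sided maximal inequality and an exponential weight controlled by Khasminskii's lemma. Here one summation by parts inserts an adapted weight into Krylov's estimate (Lemma 2.1). The martingale term is then absorbed on intervals of deterministic length.

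2. *Reaching the $W^{-1,p}_x$ norm.* In [8] this uses Girsanov's theorem, the parabolic theory with distributional forcing from the appendix of [12], and a product rule for distributions. Here, to integrate $\partial_kF$ along a solution, we solve the ordinary parabolic equation with forcing $F$ and take a difference quotient of its solution (Lemma 2.2). The errors this creates are covered by Krylov's estimate.

The ideas behind these steps have precedents. Lemma 2.1 is a form of the Garsia–Neveu energy inequality [4, Chapter VI]. Solving stochastic equations on intervals where a BMO norm is small is the method of Delbaen and Tang [3, Lemma 1.4 and Theorem 2.1], who build on work of Émery. The link between Krylov's estimate and BMO is stressed by Lê [11]. Lemma 2.2 is an estimate of Davie's type [2], and rewriting a time integral through a PDE is the Itô–Tanaka trick of [6], also used in [8]. What we add is the difference quotient argument, the splitting (2.13) below, and the observation that with the energy inequality they give the whole theorem.

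### Structure of the paper

Section 2.1 states the three standard facts that we quote and proves the two lemmas. Section 2.2 treats a short time interval, and Section 2.3 proves Theorem 1.2. Section 3 gives a brief application. Appendix A checks which parameters enter the constant in Krylov's estimate.

### Notations and conventions

Throughout, $I=[t_0,t_1]$ is a subinterval of $[0,T]$ of length $|I|$, and $(\mathcal F_t)$ is the underlying filtration. For a function $f$ on $I\times\mathbb R^d$ and a continuous process $Y$ we set
$$
\|f\|_{p,q}=\|f\|_{L^q(I;L^p_x)},\qquad\|f\|_\infty=\sup_{I\times\mathbb R^d}|f|,\qquad\|Y\|_{m,I}=\Big\|\sup_{t\in I}|Y_t|\Big\|_{L^m_\omega}.
$$
We write $\int f(X)\,dr$ for the process $t\mapsto\int_{t_0}^tf_r(X_r)\,dr$, and likewise for Itô integrals.

$W^{\alpha,p}_x$ is the Bessel potential space, with norm $\|(1-\Delta)^{\alpha/2}f\|_{L^p_x}$. The space $\mathbb W^{p,q}$ consists of the functions in $L^q(I;W^{2,p}_x)\cap W^{1,q}(I;L^p_x)$ that vanish at time $t_1$. For vector-valued $u$, $\nabla u$ is the Jacobian matrix. We put
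$$
a=\sigma\sigma^*,\qquad\mathcal L=\partial_t+\tfrac12a:D^2+b\cdot\nabla,
$$
acting componentwise, and define $a^i,\mathcal L^i$ in the same way.

Constants hidden in $\lesssim$ depend only on the quantities listed in Theorem 1.2 and on the exponents at hand. They never depend on $I$. The number $\varepsilon>0$ depends only on $d$ and the exponents, and may change from line to line.

## 2. Stability estimates

Until the last step of the proof of Theorem 1.2, all initial conditions are deterministic.

### 2.1. Preliminaries

Let $(b,\sigma)$ satisfy Assumption 1.1 and let $X$ solve (1.1). Note that $\mathcal J_1\subset\mathcal J_0$ and that both sets are open. Thus if $(p,q)\in\mathcal J_\beta$, then $(p,q')\in\mathcal J_\beta$ for some $q'<q$, and Hölder's inequality gives
$$
\|f\|_{p,q'}\le|I|^\varepsilon\|f\|_{p,q}.\tag{2.1}
$$

Besides basic stochastic calculus and Sobolev space theory, we quote three facts. All three already enter the proof of well-posedness in [15], and none of them compares two solutions.

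**(A) Maximal regularity without drift** [15, Theorem 3.3 and step (i) of Section 3.2]. *Let $p,q\in(1,\infty)$ and $f\in L^q(I;L^p_x)$. There is a unique $w=Sf\in\mathbb W^{p,q}$ with $\partial_tw+\frac12a:D^2w=f$. For every $\alpha\in[0,2-2/q)$,*
$$
\|\partial_tw\|_{p,q}+\|D^2w\|_{p,q}+\sup_{t\in I}\|w_t\|_{W^{\alpha,p}_x}\lesssim\|f\|_{p,q}.\tag{2.2}
$$

In [15] the equation runs forward on $[0,T]$ and has a term $-\lambda w$. To get the form above, extend $f$ by zero, reverse time and multiply by an exponential.

If $(p,q)\in\mathcal J_\beta$, apply (2.2) with $q'$ as in (2.1) and with $\beta+d/p<\alpha<2-2/q'$. Sobolev embedding gives
$$
\|Sf\|_\infty\lesssim|I|^\varepsilon\|f\|_{p,q}\ \text{ if }(p,q)\in\mathcal J_0,\qquad
\|\nabla Sf\|_\infty\lesssim|I|^\varepsilon\|f\|_{p,q}\ \text{ if }(p,q)\in\mathcal J_1.\tag{2.3}
$$
In the second case $\nabla Sf$ is also Hölder continuous in $x$, uniformly in $t$.

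**(B) Krylov's estimate** [15, Theorem 1.1(i)]. *If $(p,q)\in\mathcal J_0$, then for all $t\in I$,*
$$
\mathbb E\Big[\int_t^{t_1}|f_r(X_r)|\,dr\,\Big|\,\mathcal F_t\Big]\lesssim|I|^\varepsilon\|f\|_{p,q}.\tag{2.4}
$$

The factor $|I|^\varepsilon$ comes from (2.1); for the constant, see Appendix A. As usual, (B) extends Itô's formula
$$
d\,w_t(X_t)=(\mathcal Lw)_t(X_t)\,dt+(\nabla w\,\sigma)_t(X_t)\,dW_t
$$
to all $w\in\mathbb W^{p,q}$ with $(p,q)\in\mathcal J_1$. Indeed, the spatial mollifications of $w$ converge to $w$ in $\mathbb W^{p,q}$, and by (2.3) they converge uniformly together with their gradients.

**(C) The maximal function** [9, 14]. *The Hardy–Littlewood operator $\mathcal M$ is bounded on $L^p_x$ for $p>1$. If $f\in W^{1,1}_{\rm loc}(\mathbb R^d)$ is continuous, then for all $x\ne y$,*
$$
|f(x)-f(y)|\le C_d\,|x-y|\,\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big).
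$$

Our first lemma extends (B) to all moments and allows an adapted weight, with the same moment on both sides.

**Lemma 2.1.** *Let $Y$ be a continuous adapted process. If $m\ge1$ and $(p,q)\in\mathcal J_0$, then*
$$
\Big\|\int_I|Y_r|\,|f_r(X_r)|\,dr\Big\|_{L^m_\omega}\lesssim|I|^\varepsilon\|f\|_{p,q}\|Y\|_{m,I}.\tag{2.5}
$$
*If $m\ge2$ and $(p,q)\in\mathcal J_1$, then*
$$
\Big\|\Big(\int_I|Y_r|^2|f_r(X_r)|^2\,dr\Big)^{1/2}\Big\|_{L^m_\omega}\lesssim|I|^\varepsilon\|f\|_{p,q}\|Y\|_{m,I}.\tag{2.6}
$$

*Proof.* Put $\xi_r=|f_r(X_r)|$. By (2.4) there is $\kappa\lesssim|I|^\varepsilon\|f\|_{p,q}$ with $\mathbb E[\int_t^{t_1}\xi_r\,dr\mid\mathcal F_t]\le\kappa$ for all $t\in I$. By truncation and monotone convergence we may assume that $\xi$ and $|Y|$ are bounded. Set
$$
B_t=\int_{t_0}^t|Y_r|\xi_r\,dr,\qquad H_t=B_t^{m-1}\sup_{r\in[t_0,t]}|Y_r|.
$$
The process $H$ is bounded, continuous, adapted and nondecreasing. For a partition $t_0=r_0<\dots<r_n=t_1$, with $H_{r_{-1}}:=0$, summation by parts gives
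$$
\mathbb E\sum_{j=0}^{n-1}H_{r_j}\int_{r_j}^{r_{j+1}}\xi_r\,dr=\mathbb E\sum_{j=0}^{n-1}(H_{r_j}-H_{r_{j-1}})\int_{r_j}^{t_1}\xi_r\,dr\le\kappa\,\mathbb EH_{t_1},
$$
where we conditioned the $j$-th term on $\mathcal F_{r_j}$. Let the mesh tend to zero. The chain rule and Hölder's inequality then yield
$$
\mathbb EB_{t_1}^m\le m\,\mathbb E\int_IH_r\xi_r\,dr\le m\kappa\,\mathbb EH_{t_1}\le m\kappa\,\|B_{t_1}\|_{L^m_\omega}^{m-1}\|Y\|_{m,I}.
$$
This proves (2.5). For (2.6), apply (2.5) to $|Y|^2$ and $|f|^2$ with exponents $m/2$ and $(p/2,q/2)\in\mathcal J_0$. ∎

Taking $Y\equiv1$, we obtain three rules for $m\ge2$:
$$
\Big\|\int f(X)\,dr\Big\|_{m,I}\lesssim\|f\|_{p,q}\qquad\text{if }(p,q)\in\mathcal J_0,\tag{2.7}
$$
$$
\Big\|\int(fg)(X)\,dr\Big\|_{m,I}\lesssim\|f\|_{p,q}\|g\|_{\bar p,\bar q}\qquad\text{if }(p,q),(\bar p,\bar q)\in\mathcal J_1,\tag{2.8}
$$
$$
\Big\|\int f(X)\,dW\Big\|_{m,I}\lesssim\|f\|_{p,q}\qquad\text{if }(p,q)\in\mathcal J_1.\tag{2.9}
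$$
Rule (2.8) follows from (2.7) and Hölder's inequality, because the pair with reciprocals $1/p+1/\bar p$ and $1/q+1/\bar q$ lies in $\mathcal J_0$. Rule (2.9) follows from (2.6) and the BDG inequality.

The second lemma adds a rule for derivatives.

**Lemma 2.2.** *Let $m\ge2$, $(p,q)\in\mathcal J_1$, $F\in L^q(I;L^p_x)$ and $1\le k\le d$. Assume that $\partial_kF$ is a finite sum of functions, each in some $L^{\bar q}(I;L^{\bar p}_x)$ with $(\bar p,\bar q)\in\mathcal J_0$. Then*
$$
\Big\|\int\partial_kF(X)\,dr\Big\|_{m,I}\lesssim\|F\|_{p,q}.
$$

The assumption on $\partial_kF$ is qualitative and does not affect the constant.

*Proof.* For $\eta>0$ write $f^\eta=f(\cdot+\eta e_k)$ and $\delta_\eta f=(f^\eta-f)/\eta$. Let $w=SF$ and $v=\delta_\eta w\in\mathbb W^{p,q}$. Applying $\delta_\eta$ to the equation for $w$ gives
$$
\delta_\eta F=\partial_tv+\tfrac12a:D^2v+\tfrac12\delta_\eta a:D^2w^\eta=\mathcal Lv-b\cdot\nabla v+\tfrac12\delta_\eta a:D^2w^\eta.
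$$
Hence, by Itô's formula,
$$
\int\delta_\eta F(X)\,dr=\big[v(X)-v_{t_0}(X_{t_0})\big]-\int(\nabla v\,\sigma)(X)\,dW+\int\Big(\tfrac12\delta_\eta a:D^2w^\eta-b\cdot\nabla v\Big)(X)\,dr.
$$
In any Lebesgue norm, a difference quotient is bounded by the gradient. So (2.2) and (2.3) give, uniformly in $\eta$,
$$
\|v\|_\infty+\|\nabla v\|_{p,q}+\|D^2w^\eta\|_{p,q}\lesssim\|F\|_{p,q},\qquad\|\delta_\eta a\|_{p_2,q_2}+\|b\|_{p_1,q_1}\lesssim1.
$$
Bound the bracket by $2\|v\|_\infty$, the Itô integral by (2.9), and the last integral by (2.8). We get
$$
\Big\|\int\delta_\eta F(X)\,dr\Big\|_{m,I}\lesssim\|F\|_{p,q}.
$$
Finally, $\delta_\eta F=\int_0^1(\partial_kF)^{\theta\eta}\,d\theta$, and translations are continuous in each $L^{\bar q}(I;L^{\bar p}_x)$. By (2.7) we may therefore let $\eta\to0$. ∎

### 2.2. An estimate on short intervals

Let $X^1,X^2$ be as in Theorem 1.2, and put $Z=X^1-X^2$. We first construct Zvonkin's transformation.

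Let $S$ be the operator in (A) for $a^1$. By (2.3), the map $Pf=b^1\cdot\nabla Sf$ has norm $\lesssim|I|^\varepsilon$ on $L^{q_1}(I;L^{p_1}_x)$. For small $|I|$ this norm is at most $1/2$, so the equation $f+Pf=-b^1$ has a solution with $\|f\|_{p_1,q_1}\le2\|b^1\|_{p_1,q_1}$. Put $u=Sf$. By (2.2) and (2.3), there is $\tau_0>0$, with the same dependence as $C$ in Theorem 1.2, such that for $|I|\le\tau_0$,
$$
\mathcal L^1u=-b^1,\qquad\|\nabla u\|_\infty\le\tfrac12,\qquad\|D^2u\|_{p_1,q_1}\lesssim1.\tag{2.10}
$$
The map $\phi_t(x)=x+u_t(x)$ then satisfies
$$
\mathcal L^1\phi=0,\qquad\tfrac12|x-y|\le|\phi_t(x)-\phi_t(y)|\le\tfrac32|x-y|.\tag{2.11}
$$
The difference of the coefficients enters through the process
$$
V=\int\big[\nabla\phi\,(\sigma^1-\sigma^2)\big](X^2)\,dW+\frac12\int\big[(a^1-a^2):D^2u\big](X^2)\,dr+\int\big[\nabla\phi\,(b^1-b^2)\big](X^2)\,dr.\tag{2.12}
$$

**Proposition 2.3.** *Let $m\ge2$. There is $\tau\in(0,\tau_0]$, with the same dependence as $C$ in Theorem 1.2, such that whenever $|I|\le\tau$,*
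$$
\|Z\|_{m,I}\le6\|Z_{t_0}\|_{L^m_\omega}+4\|V\|_{m,I}.
$$

*Proof.* Put $\Sigma=\nabla\phi\,\sigma^1$. Since $\mathcal L^1\phi=0$, we have
$$
-\mathcal L^2\phi=\tfrac12(a^1-a^2):D^2u+\nabla\phi\,(b^1-b^2).
$$
Itô's formula therefore gives, for $t\in I$,
$$
\phi_t(X^1_t)-\phi_t(X^2_t)=\phi_{t_0}(X^1_{t_0})-\phi_{t_0}(X^2_{t_0})+N_t+V_t,\qquad N=\int\big[\Sigma(X^1)-\Sigma(X^2)\big]\,dW.
$$
By (2.11),
$$
\tfrac12\|Z\|_{m,I}\le\tfrac32\|Z_{t_0}\|_{L^m_\omega}+\|N\|_{m,I}+\|V\|_{m,I}.
$$

The function $\Sigma$ is continuous in $x$, and $|\nabla\Sigma|\lesssim|D^2u|+|\nabla\sigma^1|$. Set $g^1=\mathcal M|D^2u|$ and $g^2=\mathcal M|\nabla\sigma^1|$. By (C) and (2.10) we have $\|g^j\|_{p_j,q_j}\lesssim1$ and, for almost every $r$,
$$
|\Sigma_r(X^1_r)-\Sigma_r(X^2_r)|\lesssim|Z_r|\sum_{i,j=1}^2g^j_r(X^i_r).
$$
The BDG inequality and (2.6) with $Y=Z$ now give
$$
\|N\|_{m,I}\lesssim|I|^\varepsilon\|Z\|_{m,I}.
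$$
Choose $\tau$ so that $\|N\|_{m,I}\le\frac14\|Z\|_{m,I}$ for $|I|\le\tau$. The norm $\|Z\|_{m,I}$ is finite, by (2.7) on $[0,T]$ with $f=b^i$ and the boundedness of $\sigma^i$. So this term can be absorbed into the left side. ∎

### 2.3. Comparison of the two equations

It remains to bound $V$ and to join the intervals.

*Proof of Theorem 1.2.* Let $\rho_b$ and $\rho_\sigma$ be the norms of $b^1-b^2$ and $\sigma^1-\sigma^2$ in (1.2); we may assume that they are finite. Suppose first that $m\ge2$ and that the initial data are deterministic. Let $|I|\le\tau$, and call the three terms in (2.12) $V^1,V^2,V^3$.

*The diffusion terms.* The matrix $\nabla\phi$ is bounded, and $|a^1-a^2|\lesssim|\sigma^1-\sigma^2|$. So (2.9), (2.8) and (2.10) give
$$
\|V^1\|_{m,I}+\|V^2\|_{m,I}\lesssim\rho_\sigma.
$$

*The drift term.* If $\beta=0$, then (2.7) gives $\|V^3\|_{m,I}\lesssim\rho_b$.

If $\beta=1$, put $\psi=(1-\Delta)^{-1}(b^1-b^2)$. Then
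$$
\psi\in L^{q_1}_tW^{2,p_1}_x,\qquad\|\psi\|_{\tilde p_1,\tilde q_1}+\|\nabla\psi\|_{\tilde p_1,\tilde q_1}\lesssim\rho_b.
$$
Set $F_k=\nabla\phi\,\partial_k\psi$. For almost every $t$ both factors belong to $W^{1,2}_{\rm loc}$, so
$$
\partial_kF_k=(\partial_k\nabla u)\,\partial_k\psi+\nabla\phi\,\partial_k^2\psi.
$$
Each summand has integrability exponents in $\mathcal J_0$, so Lemma 2.2 applies to $F_k$. Since $b^1-b^2=\psi-\Delta\psi$, summing over $k$ gives
$$
\nabla\phi\,(b^1-b^2)=\nabla\phi\,\psi+\sum_{k=1}^d(\partial_k\nabla u)\,\partial_k\psi-\sum_{k=1}^d\partial_kF_k.\tag{2.13}
$$
Apply (2.7), (2.8) and Lemma 2.2, respectively, to these three terms along $X^2$. This yields
$$
\|V^3\|_{m,I}\lesssim\|\psi\|_{\tilde p_1,\tilde q_1}+\|D^2u\|_{p_1,q_1}\|\nabla\psi\|_{\tilde p_1,\tilde q_1}+\|\nabla\psi\|_{\tilde p_1,\tilde q_1}\lesssim\rho_b.
$$

*Conclusion.* Split $[0,T]$ into $n=\lceil T/\tau\rceil$ consecutive intervals $I_1,\dots,I_n$ of equal length. Put $z_0=|Z_0|$ and $z_j=\|Z\|_{m,I_j}$. Proposition 2.3 and the bounds above give
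$$
z_j\le6z_{j-1}+C(\rho_b+\rho_\sigma).
$$
Therefore
$$
\|Z\|_{m,[0,T]}\le z_1+\dots+z_n\lesssim|Z_0|+\rho_b+\rho_\sigma.
$$
For $1\le m<2$ the same bound follows from the case $m=2$. For random initial data, condition on $(X^1_0,X^2_0)$, which is independent of $W$, to get
$$
\mathbb E\sup_{t\in[0,T]}|Z_t|^m\lesssim\mathbb E\big(|Z_0|+\rho_b+\rho_\sigma\big)^m.
$$
Minkowski's inequality gives (1.2). ∎

**Remark 2.4.** In [8] the left side of (2.13) is estimated in the single space $L^{q_1/2}_tW^{-1,p_1}_x$. That requires $(p_1,q_1/2)\in\mathcal J_1$, which is the second condition in (1.3). In (2.13), the only term that loses time integrability is the middle one. It is estimated as a function, so exponents in $\mathcal J_0$ suffice. The condition $q_2=\infty$ disappears because Lemma 2.2 uses $\nabla a$ only through the product rule (2.8).

## 3. An application

Convolution drifts are the basic example in the study of McKean–Vlasov equations in [8, Section 3.1]. For them, Theorem 1.2 gives Lipschitz dependence on the measure for every $(p_1,q_1)\in\mathcal J_1$.

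**Corollary 3.1.** *Let $(b,\sigma)$ satisfy Assumption 1.1, and fix $X_0$ and $m\ge1$. For a probability measure $\mu$ on $\mathbb R^d$, let $X^\mu$ solve (1.1) with drift $b_t*\mu$. Then*
$$
\|X^\mu-X^\nu\|_{m,[0,T]}\lesssim\mathcal W_1(\mu,\nu),
$$
*where $\mathcal W_1$ is the $1$-Wasserstein distance. In particular, mollifying $b$ at scale $\eta$ with a compactly supported probability kernel changes the solution by $O(\eta)$.*

*Proof.* Convolution with a probability measure does not increase the $L^{q_1}_tL^{p_1}_x$ norm. Moreover,
$$
\|b_t(\cdot-y)-b_t(\cdot-z)\|_{W^{-1,p_1}_x}\le|y-z|\,\|\nabla b_t\|_{W^{-1,p_1}_x}\lesssim|y-z|\,\|b_t\|_{L^{p_1}_x}.
$$
Integrate this against a coupling of $\mu$ and $\nu$, as in [8, Lemma 3.3]. Then apply Theorem 1.2 with $\beta=1$ and $(\tilde p_1,\tilde q_1)=(p_1,q_1)$. ∎

## Appendix A. The constant in Krylov's estimate

The statement of [15, Theorem 1.1(i)] does not list the parameters on which its constant depends. We assume (2.4) with some finite constant and deduce from (A) that it holds with one depending only on $d,T,K,h$, the exponents and $\|b\|_{L^{q_1}_tL^{p_1}_x}$.

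Let $(p,q)\in\mathcal J_0$ and let $f\ge0$ be a nonzero element of $L^q(I;L^p_x)$. Set
$$
\kappa_I(f)=\Big\|\mathbb E\Big[\int_If_r(X_r)\,dr\,\Big|\,\mathcal F_{t_0}\Big]\Big\|_{L^\infty_\omega}<\infty.
$$
Put $w=-Sf$ and $\gamma=\|w\|_\infty$, so that $0<\gamma\lesssim|I|^\varepsilon\|f\|_{p,q}$ by (2.3). Let $w^n$ be spatial mollifications of $w$. Then $|w^n|\le\gamma$, and $f^n=-(\partial_t+\frac12a:D^2)w^n$ converges to $f$ in $L^q(I;L^p_x)$.

The function $U=w^n-(w^n)^2/(4\gamma)$ has bounded gradient and oscillation at most $2\gamma$. Ellipticity and Young's inequality give
$$
\mathcal LU=\Big(1-\frac{w^n}{2\gamma}\Big)\big(b\cdot\nabla w^n-f^n\big)-\frac{|\sigma^*\nabla w^n|^2}{4\gamma}\le-\frac12f+\frac32|f^n-f|+\frac94K\gamma|b|^2.
$$
Apply Itô's formula, condition on $\mathcal F_{t_0}$ and let $n\to\infty$. We obtain
$$
\kappa_I(f)\le4\gamma+\tfrac92K\gamma\,\kappa_I(|b|^2)\lesssim|I|^\varepsilon\|f\|_{p,q}\big(1+\kappa_I(|b|^2)\big).\tag{A.1}
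$$
First take $f=|b|^2$, with exponents $(p_1/2,q_1/2)\in\mathcal J_0$. Absorbing the last term shows that $\kappa_I(|b|^2)\le1$ for $|I|\le\tau_1$, where $\tau_1$ depends only on the stated parameters. On such intervals (A.1) is the required bound for every $f$. A general interval is a union of at most $\lceil T/\tau_1\rceil$ of them, and the tower property completes the proof.

## References

Statement numbers for [3], [8] and [15] refer to the arXiv versions.

[1] O. Butkovsky, K. Lê and T. Matsuda. Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts. arXiv:2611.16344, 2026.

[2] A. M. Davie. Uniqueness of solutions of stochastic differential equations. *Int. Math. Res. Not.*, Art. ID rnm124, 2007.

[3] F. Delbaen and S. Tang. Harmonic analysis of stochastic equations and backward stochastic differential equations. *Probab. Theory Related Fields* 146:291–336, 2010. arXiv:0801.3505.

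[4] C. Dellacherie and P.-A. Meyer. *Probabilities and Potential B*. North-Holland, 1982.

[5] E. Fedrizzi and F. Flandoli. Pathwise uniqueness and continuous dependence for SDEs with nonregular drift. arXiv:1004.3485, 2010.

[6] F. Flandoli, M. Gubinelli and E. Priola. Well-posedness of the transport equation by stochastic perturbation. *Invent. Math.* 180:1–53, 2010.

[7] L. Galeati, F. A. Harang and A. Mayorcas. Distribution dependent SDEs driven by additive fractional Brownian motion. *Probab. Theory Related Fields* 185:251–309, 2023.

[8] L. Galeati and C. Ling. Stability estimates for singular SDEs and applications. *Electron. J. Probab.* 28, no. 24, 1–31, 2023. arXiv:2208.03670.

[9] P. Hajłasz. Sobolev spaces on an arbitrary metric space. *Potential Anal.* 5:403–415, 1996.

[10] N. V. Krylov and M. Röckner. Strong solutions of stochastic equations with singular time dependent drift. *Probab. Theory Related Fields* 131:154–196, 2005.

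[11] K. Lê. Quantitative John–Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736, 2022.

[12] K. Lê and C. Ling. Taming singular stochastic differential equations: a numerical method. arXiv:2110.01343, 2021.

[13] C. Ling, S. Riedel and M. Scheutzow. A Wong–Zakai theorem for SDEs with singular drift. arXiv:2109.12158, 2021.

[14] E. M. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.

[15] P. Xia, L. Xie, X. Zhang and G. Zhao. $L^q(L^p)$-theory of stochastic differential equations. *Stochastic Process. Appl.* 130:5188–5211, 2020. arXiv:1908.01255.

[16] X. Zhang. Stochastic differential equations with Sobolev diffusion and singular drift and applications. *Ann. Appl. Probab.* 26:2697–2732, 2016.

[17] A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. *Math. USSR-Sb.* 22:129–149, 1974.
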